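\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\SF}{{\rm SF}}
\newcommand{\OF}{{\rm OF}}

\begin{document}

\title{Sharp Bell Inequalities for passively decaying B mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decay time of a $B$ meson cannot be chosen, so a Bell test with
$\Upsilon(4S)\to B^0\bar B^0$ must limit the influence of hidden variables on
that time. Earlier tests allowed no influence at all. We determine how far this
assumption can be relaxed. Let $w$ be the same-flavor fraction at equal times,
and let at most a fraction $\beta$ of the hidden states decay at less than $s$
times the exponential rate. Every local model of the quantum rates obeys
$w+s^2\beta\ge s^4/(\pi^2+6s^2)$, and the constant $\pi^2$ is optimal. For
$w=0$, the quantum distribution of the decay-time difference alone excludes
every local model with locally square integrable inverse rates. An explicit
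model shows that the exponent 2 is optimal. For stationary rates we also derive
a binned inequality with fair-sampling bound $I\ge1$. The asymmetries published
by Belle give
$$I=0.392\pm0.075,$$
a violation by $8.1\sigma$ for uncorrelated errors and by more than $4.5\sigma$
for any correlation between bins.
\end{abstract}

\section{Introduction}

Quantum Mechanics (QM) predicts correlations between separated particles which
Einstein, Podolsky and Rosen hoped to explain by local properties \cite{EPR}.
Bell showed that such explanations obey inequalities which QM violates
\cite{Bell}. The inequality of Clauser, Horne, Shimony and Holt (CHSH)
\cite{CHSH} is the case $n=3$ of the chained inequality \cite{Chain}
\begin{equation}
\sum_{k=0}^{n-1}P(c_k\ne c_{k+1})+P(c_0=c_n)\ge1 ,\qquad n\ {\rm odd},
\label{chain0}
\end{equation}
where the outcomes $c_k=\pm1$ belong alternately to the two particles.

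Go \cite{Go} applied the CHSH inequality to the flavor of $B^0\bar B^0$ pairs,
with decay times in place of analyzer angles. He found
$S=2.725\pm0.167\pm0.092$, which is $3.8\sigma$ above 2. It was soon objected
that these times are not chosen by the experimenter \cite{BBGH}. Indeed, a
hidden variable that fixes the decays in advance reproduces any passive
experiment \cite{Kasday}. Santos \cite{Santos} gave a local model of the $B$
data, similar to the detection-loophole models of Ref.~\cite{GG}. The later
Belle analysis \cite{Belle07} gave up the Bell interpretation and excluded two
particular families of models instead.

Ichikawa, Tamura and Tsutsui \cite{ITT} showed that the CHSH inequality does
hold if the decay times are independent of the hidden variables. They also
concluded that even this class cannot be tested when only the time difference
is measured, as at Belle. A test with both times measured has been studied for
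ATLAS \cite{Takubo}. Assumptions that permit Bell tests with spins at colliders
are discussed in Ref.~\cite{Collider}.

In this paper the decay times may depend on the hidden variables. Two earlier
ideas are used. Chained inequalities bound the local fraction of a correlation
\cite{BKP}, and fair sampling can be replaced by a lower bound on the detection
probability \cite{Putz}. What we add is the optimal form of the assumption,
with local models that prove its optimality, and a test that needs only the
time difference. We then apply the method to the published Belle data. No new
measurement or simulation is reported.

\section{Bell tests with passive B decays}

We measure time in units of the lifetime $\tau_B$ and put
$x=\Delta m_d\tau_B\approx0.77$. Everything below holds for all $x>0$, except
the numerical values. The width difference and CP violation in mixing are
neglected.

The outcomes of the two mesons are $\omega_1=(t,a)$ and $\omega_2=(u,b)$, where
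$t,u$ are the decay times. We set $a=+1$ if meson 1 decays as $B^0$, and $b=+1$
if meson 2 decays as $\bar B^0$; otherwise the labels are $-1$. Thus $a=b$ is an
opposite-flavor (OF) event and $a\ne b$ a same-flavor (SF) event. Let $m$ be the
probability measure that gives weight $\frac12e^{-t}dt$ to each flavor. The
quantum distribution has the following density with respect to $m\otimes m$:
\begin{equation}
K_v=1+v\,ab\cos x(t-u)=1+v\cos(\theta_1-\theta_2),\qquad v=1-2w .
\label{K}
\end{equation}
Here $\theta_1=xt+\pi(1-a)/2$ and $\theta_2=xu+\pi(1-b)/2$. The noise
$w\in[0,\frac12]$ is the SF fraction at equal times, and vanishes for the ideal
$\Upsilon(4S)$ state.

Let $R_\SF(t,u)$ be $e^{t+u}$ times the density of SF events, averaged over
$t\leftrightarrow u$. Let $N_\SF(\tau)$ be $e^\tau$ times their density in
$\tau=|t-u|$, and define $R_\OF$ and $N_\OF$ in the same way. Then
\begin{equation}
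N_i(\tau)=\int_0^\infty2e^{-2t}R_i(t,t+\tau)\,dt,\qquad i=\SF,\OF .
\end{equation}
QM gives $R_\SF=N_\SF=w+v\sin^2(x\tau/2)$ and $R_\OF=N_\OF=w+v\cos^2(x\tau/2)$.

A \emph{local model} is a representation of the joint distribution as
\begin{equation}
P=\int\mu(d\lambda)\,P_1(\cdot|\lambda)\otimes P_2(\cdot|\lambda),
\label{local}
\end{equation}
where $\mu$, $P_1$ and $P_2$ are arbitrary probability distributions. Write the
absolutely continuous parts of $P_1$ and $P_2$ as $e^{-t}f_a(t,\lambda)dt$ and
$e^{-u}g_b(u,\lambda)du$. We call $f=f_++f_-$ and $g=g_++g_-$ the
\emph{relative rates}. They compare the decay-time density in the state
$\lambda$ with the exponential law. If each decay is accepted or rejected
locally, the accepted events again have the form (\ref{local}), and $f,g$ then
include the acceptance.

Fair sampling, as assumed in Refs.~\cite{Go,ITT}, means $f=g=1$. We measure the
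departure from it by the fraction of hidden states with a rate below $s$:
\begin{equation}
\beta(t,s)=\tfrac12\mu\{f(t,\lambda)<s\}+\tfrac12\mu\{g(t,\lambda)<s\},\qquad
\beta(s)=\mathop{\rm ess\,sup}_t\beta(t,s).
\end{equation}
No upper bound on the rates is ever assumed. Our two theoretical results are as
follows.

\medskip
\noindent{\bf Theorem 1 (optimal trade-off).}
{\it (a) Every local model of $K_v$ satisfies, for all $s>0$,
\begin{equation}
w+s^2\beta(s)\ge\frac{s^4}{\pi^2+6s^2}.
\label{main}
\end{equation}
(b) For every $x>0$ and $\epsilon>0$ there is an $s_0>0$ with the following
property. If $0<s\le s_0$, $\beta_0\ge0$ and
$w+s^2\beta_0\ge(1+\epsilon)s^4/\pi^2$, then $K_v$ has a local model with
$\beta(s)\le\beta_0$.}

\medskip
Taking $\beta=0$ shows that the largest lower bound on $f$ and $g$ which a local
model can respect is asymptotic to $(\pi^2w)^{1/4}$ as $w\to0$.

\medskip
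\noindent{\bf Theorem 2 (optimal assumption).}
{\it Let $w=0$ and let $\Phi:[0,\infty)\to[0,\infty]$ be nonincreasing.

(a) Suppose $\int_0^1\Phi(s)s\,ds=\infty$. If a local model reproduces just the
quantum $N_\SF$ and $N_\OF$, then for almost every $\lambda$
\begin{equation}
\int_0^{2\pi/x}\big[\Phi(f(t,\lambda))+\Phi(g(t,\lambda))\big]\,dt=\infty .
\label{div}
\end{equation}
(b) There is a local model of the full distribution $K_1$ with
$\beta(t,s)\le7s^2$ for all $t$ and $s$. In this model the $\mu$-average of
$\Phi(f)+\Phi(g)$ is bounded in $t$ whenever $\int_0^1\Phi(s)s\,ds<\infty$.}

\medskip
In particular, a local model with $f^{-p}$ and $g^{-p}$ integrable over one
oscillation period exists if and only if $p<2$. For example, the hidden
variables cannot reproduce QM by varying the instantaneous decay rates between
any two positive limits, however far apart. The model of Ref.~\cite{Santos} has
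$g\propto|\cos(xu-\lambda)|$ and reaches only $p<1$.

\section{Bell Inequalities}

\subsection{Chain with unequal rates}

Let $r_\SF(t,u)$ be $\int d\mu\sum_{a\ne b}f_a(t)g_b(u)$, averaged over
$t\leftrightarrow u$. Define $r_\OF$ likewise with $a=b$. Singular parts of
$P_1,P_2$ can only add events, so $r_i\le R_i$ almost everywhere. For odd $n$
and any times $t_0,\dots,t_n$ we claim
\begin{equation}
\sum_{k=0}^{n-1}r_\SF(t_k,t_{k+1})+r_\OF(t_0,t_n)\ge
s^2\Big[1-\sum_{k=0}^n\beta(t_k,s)\Big].
\label{chain}
\end{equation}

To prove this, assign the even $k$ to meson 1 and the odd $k$ to meson 2. Fix a
$\lambda$ for which all $n+1$ relative rates are at least $s$. Draw independent
labels $c_k$ with probabilities $f_c(t_k)/f(t_k)$ or $g_c(t_k)/g(t_k)$. Either
two neighbors differ or $c_0=c_n$, so (\ref{chain0}) holds. Each probability in
(\ref{chain0}), multiplied by its two relative rates, is the contribution of
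$\lambda$ to the corresponding joint rate. These contributions therefore add up
to at least $s^2$. Integrate over such $\lambda$, and bound the measure of the
others by the sum of the $n+1$ probabilities of a rate below $s$. Averaging with
the opposite assignment of the mesons gives (\ref{chain}).

The same argument applies to any set $\Lambda$ of hidden states. The 1 is then
replaced by $\mu(\Lambda)$, and $\beta$ by the quantity $\beta_\Lambda$ that
counts only $\lambda\in\Lambda$.

\subsection{Both times measured: Theorem 1(a)}

Take $t_k=t+k\tau$ and insert the quantum rates. For almost every $\tau$,
$$
(n+1)w+nv\sin^2(x\tau/2)+v\cos^2(nx\tau/2)\ge s^2[1-(n+1)\beta(s)] .
$$
By continuity this holds at $\tau=\pi/(nx)$, where it gives
$$(n+1)\,[w+s^2\beta(s)]\ge s^2-\frac{\pi^2}{4n}.$$
Choose the odd $n$ with $\pi^2/(2s^2)\le n<\pi^2/(2s^2)+2$. The right side is at
least $s^2/2$, and $n+1<(\pi^2+6s^2)/(2s^2)$. This proves (\ref{main}).

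\subsection{Only the difference measured: Theorem 2(a)}

Again take $t_k=t+k\tau$. Multiply (\ref{chain}) by $2e^{-2t}$ and integrate
over $0\le t\le T$, with any $T\le\infty$. After a shift of $t$ by $k\tau$, the
$k$-th term is at most $e^{2k\tau}N_\SF(\tau)$. Hence, for almost every $\tau$,
\begin{equation}
C_n N_\SF(\tau)+N_\OF(n\tau)\ge
s^2\int_0^T2e^{-2t}\Big[1-\sum_{k=0}^n\beta(t+k\tau,s)\Big]dt,
\label{dt}
\end{equation}
where $C_n=\sum_{k=0}^{n-1}e^{2k\tau}$. This inequality makes no assumption on
how the correlation depends on the unmeasured time $\min(t,u)$.

Now put $T=\pi/x$ and $q=1-e^{-2T}$. Take a set $\Lambda$ of measure $M>0$ and
write $b_\Lambda(s)=\int_0^{2T}\beta_\Lambda(t,s)dt$. For $\tau<T/n$ we have
$C_n\le ne^{2T}$ and $t+k\tau\le2T$. Insert the quantum $N_i$ with $w=0$ into
the version of (\ref{dt}) for $\Lambda$, and let $\tau\to T/n$:
$$
\frac{\pi^2e^{2T}}{4n}\ge s^2\,[Mq-2(n+1)b_\Lambda(s)].
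$$
For $s\le1$ the number $n_0=\pi^2e^{2T}/(2Mqs^2)$ exceeds 3. Choose an odd $n$
in $[n_0,n_0+2)$. Then the left side is at most $Mqs^2/2$ and $n+1\le2n_0$, so
\begin{equation}
b_\Lambda(s)\ge cM^2s^2,\qquad c=\frac{q^2e^{-2T}}{4\pi^2}.
\label{tail}
\end{equation}
The sets $\{\Phi>y\}$ are intervals starting at zero. Applying (\ref{tail}) to
each of them and integrating over $y$ gives
$$
\frac12\int_\Lambda d\mu\int_0^{2T}[\Phi(f)+\Phi(g)]\,dt\ge
2cM^2\int_0^1\Phi(s)s\,ds=\infty .
$$
If the integral in (\ref{div}) were finite on a set of positive measure, it
would be bounded on some $\Lambda$ with $M>0$. This contradiction proves
Theorem 2(a).

\subsection{Binned asymmetry}
\label{sec:bins}

In this subsection times are in ps. We call the rates \emph{stationary} if
$$R_\SF(t,u)=D(|t-u|),\qquad R_\OF(t,u)=1-D(|t-u|)$$
for some function $D$. This is a property of observable rates, and does not
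refer to $\lambda$. QM predicts it, and Ref.~\cite{Go} relies on it in reducing
CHSH to $3E(\Delta t)-E(3\Delta t)\le2$.

Bins 1, 2, 3 and 7 of Ref.~\cite{Belle07} are $[0,0.5]$, $[0.5,1]$, $[1,2]$ and
$[5,6]$. Let $\rho_j$ be the probability density proportional to
$e^{-\Delta t/\tau_B}$ on bin $j$. The flavor asymmetry in that bin is
$A_j=1-2D_j$, with $D_j=\int D\rho_j$. To avoid interpolating $D$ inside a bin,
we use a chain with random steps.

Draw $\delta$ from $\rho_3$. Draw $y\in[0.5,1]$ from the density
$$\kappa\min\{\rho_2(y),\rho_2(1.5-y)\},\qquad
\kappa=\tfrac12\big(1+e^{0.25/\tau_B}\big),$$
where $\kappa<1.09$ for $\tau_B\ge1.515$~ps. Start at an independent time with a
continuous distribution, and take the seven steps
$$\delta,\quad y,\quad1.5-y,\quad y,\quad1.5-y,\quad y,\quad1-y .$$
The five middle steps have densities at most $\kappa\rho_2$. Since $\rho_1$ is a
translate of $\rho_2$, the last has density at most $\kappa\rho_1$. The total
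length is $\delta+4$, whose density is exactly $\rho_7$. Averaging (\ref{chain})
and using $D\ge0$, we obtain
\begin{equation}
I\equiv1.09\,(D_1+5D_2)+D_3+(1-D_7)\ge s^2\,[1-8\beta(s)] .
\label{I}
\end{equation}
Fair sampling gives $I\ge1$.

\section{Local Models}

\subsection{Square-root model: Theorem 2(b)}

For $|\theta|<\pi/2$ define
\begin{equation}
F(\theta)=|\sin2\theta|^{1/2},\qquad
G(\theta)=\int_{|\theta|}^{\pi/2}\frac{d\psi}{\sqrt{\sin2\psi}},
\end{equation}
and let both vanish elsewhere on the real line. We first show that
\begin{equation}
(F*G)(\theta)=\tfrac\pi2(1+\cos\theta),\qquad|\theta|\le\pi .
\label{conv}
\end{equation}
Let $h_\pm(\theta)=(\sin2\theta)^{\pm1/2}$ on $(0,\pi/2)$, and zero elsewhere.
Then
$$F(\theta)=h_+(\theta+\tfrac\pi2)+h_+(\theta),\qquad
G'(\theta)=h_-(\theta+\tfrac\pi2)-h_-(\theta).$$
The mixed terms cancel in $F*G'$, leaving $(F*G)'(\theta)=H(\theta+\pi)-H(\theta)$
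with $H=h_+*h_-$. The function $H$ vanishes outside $(0,\pi)$. Inside, with
integrals over $|\chi|<\min(\theta,\pi-\theta)$,
$$
H(\theta)=\frac12\int\sqrt{\frac{\sin(\theta+\chi)}{\sin(\theta-\chi)}}\,d\chi
=\frac{\sin\theta}2\int\frac{\cos\chi\,d\chi}{\sqrt{\sin^2\theta-\sin^2\chi}}
=\frac\pi2\sin\theta .
$$
The middle step averages over $\chi\to-\chi$. Thus
$(F*G)'=-\frac\pi2\sin\theta$ on $(-\pi,\pi)$. Since $F*G$ vanishes at $-\pi$,
(\ref{conv}) follows.

Extend $F$ and $G$ with period $2\pi$. Put $\hat F(\theta)=F(\theta)+F(\theta+\pi)$,
and define $\hat G$ likewise. The hidden variable is an angle $\phi$, and
$$
f_a=\frac{F(\theta_1-\phi)}{Z_1(\phi)},\qquad
g_b=\frac{G(\theta_2-\phi)}{Z_2(\phi)},\qquad
\mu(d\phi)=Z_1Z_2\,\frac{d\phi}{2\pi}.
$$
The normalizations are $Z_1=\int_0^\infty e^{-t}\hat F(xt-\phi)dt$ and the same
integral $Z_2$ for $\hat G$. By (\ref{conv}) the joint density is
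$\frac14e^{-t-u}[1+\cos(\theta_1-\theta_2)]$, which is the quantum one. Its total
mass is 1, so $\mu$ is normalized.

We have $\hat F=|\sin2\theta|^{1/2}\le1$ and
$\hat G\le G(0)=\int_0^{\pi/2}(\sin\psi)^{-1/2}d\psi\le\pi$. Hence $Z_1\le1$,
$Z_2\le\pi$, and $\mu$ is at most $\pi$ times the uniform distribution. Also
$\hat G(\theta)\ge\sqrt{2\delta}$, where $\delta$ is the distance from $\theta$
to $\pi/2$ modulo $\pi$. For $s\le1$ it follows that
$$
\mu\{f<s\}\le\pi\cdot\tfrac2\pi\arcsin s^2\le\pi s^2,\qquad
\mu\{g<s\}\le\mu\{\delta<\tfrac12\pi^2s^2\}\le\pi^2s^2 .
$$
So $\beta(t,s)\le7s^2$, which is trivial for $s>1$. Integrating over the level
sets of $\Phi$ bounds the $\mu$-average of $\frac12[\Phi(f)+\Phi(g)]$ by
$\Phi(1)+14\int_0^1\Phi(s)s\,ds$. This proves Theorem 2(b).

\subsection{A uniform hidden phase}

The model for Theorem 1(b) combines predetermined decays, as in
Ref.~\cite{Kasday}, with spontaneous decays whose flavor follows a square wave.
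The phase of the wave must be uniform, and its jumps must mostly avoid the
predetermined times. The next lemma provides such a phase. Below,
$|\theta-\phi|$ denotes distance on the circle of length $2\pi$.

\medskip
\noindent{\bf Lemma.}
{\it Let $(\omega_1,\omega_2)$ have density $K_1$. There are a conditional
distribution $Q_1(d\phi|\omega_1,\omega_2)$ and a constant $\eta\in(0,0.1)$,
depending only on $x$, such that $\phi$ is uniform and, for $i=1,2$ and $l\ge0$,}
\begin{equation}
P\big(|\theta_i-\phi|\ge\tfrac\pi2-l\ \big|\ \omega_i\big)\le\frac{l^2}{2\eta^2}.
\label{edge}
\end{equation}

\noindent{\it Proof.}
The points $y=xt$ and $y'=xu$, taken modulo $\pi$, are independent and have the
same bounded density $p$. They divide the circle of length $\pi$ into two arcs.
The phases with $|\theta_i-\phi|\le\pi/2$ for both $i$ form an arc of length
$\pi-|\theta_1-\theta_2|$. The map $\phi\mapsto\xi=\phi+\pi/2$ modulo $\pi$ sends
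it onto one of the two arcs, which we call $J$. Reversing one flavor selects the
other arc. By (\ref{K}), given both times and either one of the flavors, an arc
of length $L$ is selected with probability $\sin^2(L/2)$.

Let $U$ be an open arc of length $L\le\pi$ and probability $p_U$, parametrized by
a real interval. Since $|\int_Upe^{iy}dy|\ge p_U\cos(L/2)$,
\begin{align}
P(J\subset U)&=\int_U\!\int_Up(y)p(y')\sin^2\frac{y-y'}2\,dy\,dy'
=\frac12\Big(p_U^2-\Big|\int_Upe^{iy}dy\Big|^2\Big)\nonumber\\
&\le\frac12\sin^2\frac L2\le\min\Big(\frac L4,\frac12\Big).
\label{hall}
\end{align}

Put $\eta=1/(50\sup p)\le\pi/50$. Let $J'$ be the closed arc left after removing
a fraction $\eta$ of $J$ at each end. We check that $P(J'\subset U)\le L/\pi$.
\begin{itemize}
\item Let $L\le0.8\pi$. If $J'\subset U$, then $J$ lies in the arc concentric
with $U$ of length $L/(1-2\eta)\le L/0.8$. By (\ref{hall}) the probability is at
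most $L/3.2$.
\item Let $L>0.8\pi$ and choose $\xi_0\notin U$. If $J'\subset U$, then either
$\xi_0\notin J$, or $\xi_0$ is within $\eta\pi$ of $y$ or $y'$. The probability
is at most $\frac12+4\eta\pi\sup p<0.8$.
\end{itemize}
Since $J'$ is connected, summing over components gives
$P(J'\subset U)\le|U|/\pi$ for every open set $U$. Outer regularity extends this
to closed sets.

Strassen's theorem \cite[Theorem 11]{Strassen} states that two probability
measures on complete separable metric spaces have a coupling supported on a
closed relation if every open set in the second space has at most the measure of
the set of points related to it. For the relation $\xi\in J'$ and uniform $\xi$,
this is the condition just checked, applied to complements. So there is a
conditional distribution of $\xi\in J'$, given $J'$, for which $\xi$ is uniform.

Let $\phi$ be the phase that corresponds to $\xi$ and has
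$|\theta_i-\phi|\le\pi/2$. Reversing both flavors preserves $K_1$ and $J$, and
shifts $\phi$ by $\pi$. Hence $\phi$ is uniform on the full circle.

Finally, $\pi/2-|\theta_i-\phi|$ is the distance from $\xi$ to an endpoint of $J$,
so it is at least $\eta|J|$. The event in (\ref{edge}) thus requires
$|J|\le l/\eta$. Each of the two arcs, if it is that short, is selected with
conditional probability at most $l^2/(4\eta^2)$. \hfill$\Box$

\subsection{Saturating model: Theorem 1(b)}

Put $W=(1+\epsilon)s^4/\pi^2$. For small $s$ we may assume $\beta_0\le1$. We may
also assume $w\le W$, because mixing in a model with $f=g=1$ and independent
random flavors increases $w$ without increasing $\beta(s)$. Define
$$
d=\tfrac\pi2(1-s)^2\beta_0,\qquad
k_\phi(\omega)=2s\cdot{\bf 1}\big[|\theta-\phi|\le\tfrac\pi2-d\big],\qquad
z(\phi)=\int k_\phi\,dm\le s,
$$
where $\theta$ is the angle of the outcome $\omega$. Define a conditional
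distribution $Q$ by
$$K_vQ=vK_1Q_1+(1-v)\frac{d\phi}{2\pi}.$$
Under $K_vQ$ the phase $\phi$ is uniform.

The hidden variable is $\lambda=(\phi,\omega_1,\omega_2)$. For a function
$h(\omega_1,\omega_2)\ge0$ to be determined, set
\begin{align*}
P_i(\cdot|\lambda)&=k_\phi\,m+(1-z(\phi))\,\delta_{\omega_i},\\
\mu(d\lambda)&=(1-z(\phi))^{-2}\,h\;Q(d\phi|\omega_1,\omega_2)\,m(d\omega_1)m(d\omega_2).
\end{align*}
Write $\tilde k_\phi=k_\phi/(1-z(\phi))$. The joint density (\ref{local}) is then
$h+{\cal L}h$, where ${\cal L}={\cal L}_1+{\cal L}_2+{\cal L}_{12}$ and
\begin{align*}
{\cal L}_1h(\omega_1,\omega_2)&=\int h(\omega_1,\omega')\,Q(d\phi|\omega_1,\omega')\,
\tilde k_\phi(\omega_2)\,m(d\omega'),\\
{\cal L}_{12}h(\omega_1,\omega_2)&=\int h(\omega,\omega')\,Q(d\phi|\omega,\omega')\,
\tilde k_\phi(\omega_1)\tilde k_\phi(\omega_2)\,m(d\omega)m(d\omega').
\end{align*}
The operator ${\cal L}_2$ is ${\cal L}_1$ with the mesons exchanged. All three
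preserve positivity.

We next bound ${\cal L}K_v$. Put $l=\pi-|\theta_1-\theta_2|$, so that
$K_v=2[w+v\sin^2(l/2)]$. If $k_\phi(\omega_2)\ne0$, then
$|\theta_1-\phi|\ge\pi/2-l$. Use (\ref{edge}) for the term $vK_1Q_1$. In the
uniform term, $k_\phi(\omega_2)\ne0$ has probability at most $\frac12$. With
$l\le\pi\sin(l/2)$ we get
\begin{equation}
{\cal L}_1K_v\le\frac{2s}{1-s}\Big[\frac{vl^2}{2\eta^2}+w\Big]
\le\frac{\pi^2s}{2\eta^2(1-s)}\,K_v ,
\label{L1}
\end{equation}
and the same for ${\cal L}_2$.

For ${\cal L}_{12}$, the phase is uniform and the two arcs overlap in a length
$(l-2d)_+$. Hence
$$
{\cal L}_{12}K_v\le\frac{2s^2(l-2d)_+}{\pi(1-s)^2}
=2\Big[\frac{s^2l}{\pi(1-s)^2}-s^2\beta_0\Big]_+ .
$$
Put $\gamma=(1+\epsilon)^{-1/4}$. Since $w+s^2\beta_0\ge W$, the bound
${\cal L}_{12}K_v\le\gamma K_v$ follows from
\begin{equation}
\frac{s^2l}{\pi(1-s)^2}\le\gamma\,[W+v\sin^2(l/2)],\qquad0\le l\le\pi .
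\label{tangent}
\end{equation}
For $l\le s$ the right side is at least
$$2\gamma\sqrt{vW}\sin(l/2)\ge(1+\epsilon)^{1/4}\sqrt v\,(1-s^2/24)\,s^2l/\pi .$$
For $l\ge s$ it is at least $\gamma vsl/\pi^2$. Since $v\ge1-2W\to1$ as $s\to0$,
both estimates give (\ref{tangent}) for small $s$.

Together with (\ref{L1}), this shows that ${\cal L}K_v\le\gamma'K_v$ with
$\gamma'<1$, for all $s$ below some $s_0(x,\epsilon)$. The series
$$
h=\sum_{j\ge0}(-{\cal L})^jK_v=\sum_{j\ge0}{\cal L}^{2j}(K_v-{\cal L}K_v)
$$
therefore converges absolutely and solves $h+{\cal L}h=K_v$. The second form
shows that $h\ge0$, and hence $h\le K_v$. The model reproduces $K_v$ exactly, so
$\mu$ has total mass 1.

The distribution of $\phi$ under $\mu$ is at most $(1-s)^{-2}$ times uniform. The
relative rates at time $t$ are at least $s$, unless $xt$ is within $d$ of
$\phi+\pi/2$ modulo $\pi$. Thus $\beta(t,s)\le(1-s)^{-2}\,2d/\pi=\beta_0$, which
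proves Theorem 1(b).

\section{Belle Data and Errors}

We evaluate (\ref{I}) with Table I of Ref.~\cite{Belle07}. Those asymmetries come
from $152\times10^6$ $B\bar B$ pairs, about twice the sample of Ref.~\cite{Go}.
Belle corrected them for background, wrong tags and detector resolution. We use
the values and their total errors as published. Table~\ref{tab} lists the four
terms.

\begin{table}[h]
\centering
\begin{tabular}{ccrcr}\hline\hline
bin & $\Delta t$ (ps) & \multicolumn{1}{c}{$A_j$} & term &
\multicolumn{1}{c}{value}\\ \hline
1 & 0--0.5 & $1.013\pm0.028$ & $1.09D_1$ & $-0.007\pm0.015$\\
2 & 0.5--1 & $0.916\pm0.022$ & $5.45D_2$ & $0.229\pm0.060$\\
3 & 1--2 & $0.699\pm0.038$ & $D_3$ & $0.151\pm0.019$\\
7 & 5--6 & $-0.961\pm0.077$ & $1-D_7$ & $0.020\pm0.039$\\ \hline
total & & & $I$ & $0.392\pm0.075$\\ \hline\hline
\end{tabular}
\caption{Contributions to $I$. The total error is the sum in quadrature.}
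\label{tab}
\end{table}

With uncorrelated errors,
$$I=0.392\pm0.075,$$
which is $8.1\sigma$ below the fair-sampling bound. The deconvolution and the
systematic errors do correlate the bins, and the published table has no
covariance matrix. For any covariance, the standard deviation of $I$ is at most
the linear sum of the four errors, $0.133$. The violation is then still more than
$4.5\sigma$. Both figures exceed the $3.8\sigma$ of Ref.~\cite{Go}, and rest on
the same physical assumptions.

The violation also survives when fair sampling is relaxed. Suppose only that
$f,g\ge s$, so that $I\ge s^2$. With Gaussian errors, stationary local models
with $s>0.72$ are excluded at 95\% confidence, or with $s>0.79$ for the least
favorable covariance. The exclusions in Ref.~\cite{Belle07} concern particular
non-stationary models, and are complementary to this one.

\section{Comparison with Quantum Mechanics}

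For $\Delta m_d=0.507$~ps$^{-1}$ and $\tau_B=1.52$~ps, averaging
$D=\sin^2(\Delta m_d\Delta t/2)$ over the four bins gives $I\approx0.37$. This
agrees with the data.

QM also predicts a violation when stationarity is not assumed. Take $f=g=1$,
$s=1$, $n=3$ and $T=\infty$ in (\ref{dt}). Then $N_\OF=1-N_\SF$, and
\begin{equation}
N_\SF(3\tau)\le(1+e^{2\tau}+e^{4\tau})\,N_\SF(\tau).
\label{three}
\end{equation}
The inequality of Ref.~\cite{Go} is (\ref{three}) with the bracket replaced by 3.

The bracket cannot be reduced. Let the two mesons have opposite flavors, which
both reverse once at a fixed time $t_*\ge3\tau$. Then
$N_\SF(\tau')=e^{-2t_*}(e^{2\tau'}-1)$ for $\tau'\le3\tau$, and (\ref{three}) is an
equality. For $t_*=3\tau$ this model gives $S=4-6e^{-4\tau}+4e^{-6\tau}$, about
$3.97$ at the 2~ps used in Ref.~\cite{Go}. That measurement therefore does need
stationarity.

For $w=0$ and $0<x\tau<\pi$, QM violates (\ref{three}) exactly when
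$$(1+2\cos x\tau)^2>1+e^{2\tau}+e^{4\tau}.$$
This holds at small $\tau$ for every $x$, since the two sides tend to 9 and 3. For
$x=0.77$ and $\tau=0.3$, the two sides of (\ref{three}) are $0.115$ and $0.082$.
The time difference alone thus suffices in principle to test the class of
Ref.~\cite{ITT} with the exponential decay law, contrary to the conclusion drawn
there.

The published data are not precise enough for this stronger test. At $\tau=0.3$
it requires an error on $N_\SF(\tau)$ well below $0.005$, while the errors in the
first two Belle bins are $0.014$ and $0.011$.

\section{Conclusion}

Passive $B$ decays cannot provide a Bell test without an assumption on the decay
law, and the factorization (\ref{local}) is not enforced by space-like separation
at Belle. We have found how weak the assumption can be. For ideal correlations,
square integrable inverse rates suffice, even if only the time difference is
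measured, and no smaller exponent does. With noise, the boundary between local
and nonlocal is $w+s^2\beta=s^4/\pi^2$ to leading order in $s$.

For stationary rates, the existing Belle data violate the fair-sampling bound by
$8.1\sigma$, or by more than $4.5\sigma$ whatever the correlation between bins.
They also exclude models in which the rates depend moderately on the hidden
variables. Belle II has begun to measure decay times from the production point
\cite{BelleII}, so stationarity itself may become testable.

\end{document}
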